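\documentclass{amsart}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\ceff}{\overline{\eff}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Mori dream blow-ups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14E30, 14C20. Secondary: 14E07, 14J45, 14M15}
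\keywords{Mori dream spaces, log Fano varieties, pseudoeffective cones, blow-ups of quadrics}

\begin{abstract}
We determine when the blow-up of a smooth complex quadric of dimension $n$ at $r$ very general points is a Mori dream space. For $n\geq 4$ this happens exactly when $r\leq n+2$, and for $n=3$ exactly when $r\leq 6$. In this range the blow-up is log Fano. Outside it, the pseudoeffective cone of divisors is not polyhedral.
\end{abstract}

\maketitle

\section{Introduction}
Mori dream spaces, introduced by Hu-Keel \cite{hk}, are the projective varieties with finitely generated Cox ring. A basic problem about them is to decide how many points of a given variety can be blown up before finite generation fails. For projective space the problem goes back to Hilbert's fourteenth problem, and it was solved by Mukai \cite{mukai1, mukai2} and Castravet-Tevelev \cite{ct}. The blow-up of $\P^n$ at $r$ very general points is a Mori dream space precisely when $r\leq 8$ for $n=2$ or $4$, when $r\leq 7$ for $n=3$, and when $r\leq n+3$ for $n\geq 5$. Araujo-Massarenti \cite{am} showed that these blow-ups are log Fano. Here we solve the same problem for quadrics.

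We work over $\C$. Let $Q=Q^n\subset\P^{n+1}$ be a smooth quadric of dimension $n\geq 2$. We write $X^n_r$ for the blow-up of $Q$ at $r$ points, and $\ceff^1(X^n_r)$ for its pseudoeffective cone of divisors.

\begin{definition}
A smooth projective variety $X$ is \emph{log Fano} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. It is \emph{weak Fano} if $-K_X$ is nef and big.
\end{definition}

Massarenti-Rischter \cite{mr} studied the problem for Grassmannians and quadrics, and classified the weak Fano blow-ups. For quadrics of dimension $n\geq 4$ the weak Fano condition allows at most two points, because the conic through three of the points has anticanonical degree $3-n$. In the other direction, projection from one of the points is a birational contraction from $X^n_r$ to the blow-up of $\P^n$ at $r-1$ points. Mukai's theorem therefore excludes $r\geq n+5$ when $n\geq 5$. As far as we know, the exact bound was not known in any dimension $n\geq 4$. Our main result gives it in all dimensions.

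\begin{thm*}[\ref{thm:main}]
Let $X^n_r$ be the blow-up of $Q^n$ at $r$ very general points. The following are equivalent:
\begin{enumerate}
\item $X^n_r$ is log Fano;
\item $X^n_r$ is a Mori dream space;
\item $\ceff^1(X^n_r)$ is polyhedral;
\item $n=2$ and $r\leq 7$, or $n=3$ and $r\leq 6$, or $n\geq 4$ and $r\leq n+2$.
\end{enumerate}
\end{thm*}

In particular, the blow-up of the Grassmannian $\mathrm{G}(2,4)=Q^4$ at $r$ very general points is a Mori dream space if and only if $r\leq 6$. The case $n=2$ is classical.

The positive half is the easier one. When $r=n+2$, the hyperplanes spanned by the points give a boundary with simple normal crossings.

\begin{prop*}[\ref{prop:logfano}]
The blow-up of $Q^n$ at $r\leq n+2$ general points is log Fano.
\end{prop*}

For the negative half, Mukai's argument on $\P^n$ uses the infinite Weyl group generated by standard Cremona transformations. The standard Cremona transformation of $\P^{n+1}$ takes a general quadric through the coordinate points to a hypersurface of degree $n$, so that argument is not available. Instead we map $X^n_{n+3}$ rationally to the moduli space $M_{0,n+1}$. The generic fiber has a model that is a blow-up of $\P^1\times\P^1$ at $2n-2$ points in very general position, and its effective cone is a linear image of the effective cone of $X^n_{n+3}$. These $2n-2$ points need not be defined individually over the function field of the base, so we may only use classes with equal multiplicities at all of them. When $2n-2\geq 8$ there are infinitely many conic bundles of this kind.

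\begin{thm*}[\ref{thm:high}]
Let $n\geq 5$. The pseudoeffective cone of the blow-up of $Q^n$ at $n+3$ very general points is not polyhedral.
\end{thm*}

Dimensions three and four need separate arguments, and in both the first failure occurs at seven points. We use pairs of Bertini involutions on $X^3_7$ (Proposition \ref{prop:q3}), and pairs of Geiser involutions on the generic fiber of a map $X^4_7\dashrightarrow M_{0,4}$ (Proposition \ref{prop:q4}). In these two dimensions it is enough for the points to be general. We do not know whether the same is true in Theorem \ref{thm:high}.

\subsection*{Structure of this paper} Section \ref{sec:prelim} contains criteria for a variety to be log Fano and for a cone to be non-polyhedral. The log Fano structures are built in Section \ref{sec:logfano}. In Section \ref{sec:fibers} we describe the maps to moduli spaces of pointed rational curves and prove Theorem \ref{thm:high}. Section \ref{sec:low} deals with $Q^3$ and $Q^4$ and finishes the proof of Theorem \ref{thm:main}.

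\section{Preliminaries}\label{sec:prelim}
We denote by $H$ the pullback of the hyperplane class to $X^n_r$, and by $E_i$ the exceptional divisor over the point $p_i$. These classes form a basis of $\pic X^n_r$, and
\[
-K=nH-(n-1)\sum_i E_i.
\]

We will also meet normal projective varieties $W$ over function fields $k\supseteq\C$. For these, $\ceff^1(W)$ is the closure in $\cl(W)_\R$ of the cone spanned by effective divisors. All such $W$ in our applications are factorial and geometrically rational, with at worst nodes, so that $\cl(W)_\R=N^1(W)$. A \emph{pseudo-automorphism} is a birational self-map that is an isomorphism in codimension one.

\subsection*{Log Fano varieties} A log Fano variety is a Mori dream space \cite[Cor.~1.3.2]{bchm}, and the pseudoeffective cone of a Mori dream space is polyhedral \cite[Prop.~1.11]{hk}. We recognize log Fano varieties by the following well-known criterion.

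\begin{lemma}\label{lemma:logfano}
Let $X$ be a smooth projective variety with $-K_X$ big. Suppose that $-K_X$ is nef, or that $-K_X\sim_\Q\Delta$ for an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt. Then $X$ is log Fano.
\end{lemma}
\begin{proof}
Write $-K_X\sim_\Q A+B$ with $A$ ample and $B$ effective, and let $\varepsilon>0$ be small and rational. Use the boundary $\varepsilon B$ in the first case and $(1-\varepsilon)\Delta+\varepsilon B$ in the second.
\end{proof}

\subsection*{Non-polyhedral cones} Finiteness properties pass to generic fibers; see Laface-Ugaglia \cite{lu} for the case of Cox rings. We need only an elementary version for cones.

\begin{lemma}\label{lemma:fiber}
Let $X$ be a smooth complex projective rational variety, and let $\C\subseteq k\subset\C(X)$ be a subfield. Let $W$ be a normal projective variety over $k$ with function field $\C(X)$. Suppose that the valuation of every prime divisor of $W$ is the valuation of a prime divisor of $X$. If $\ceff^1(X)$ is polyhedral, then so is $\ceff^1(W)$.
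\end{lemma}
\begin{proof}
Given a divisor on $X$, discard the components that are not divisors on $W$. This takes the divisor of a rational function on $X$ to its divisor on $W$. We get a linear map $\rho:\cl(X)_\R\to\cl(W)_\R$ taking the effective cone onto the effective cone. Thus $\rho(\ceff^1(X))$ is a dense subset of $\ceff^1(W)$. It is polyhedral, hence closed.
\end{proof}

For example, with $k=\C$ we see that if $\ceff^1(X^n_{r+1})$ is polyhedral then so is $\ceff^1(X^n_r)$.

\begin{lemma}\label{lemma:criteria}
Let $W$ be a normal projective variety over $k$ with $\cl(W)_\R=N^1(W)$. In each of the following cases, $\ceff^1(W)$ is not polyhedral.
\begin{enumerate}
\item $W$ is a smooth surface with infinitely many pairwise non-proportional nef classes of square zero.
\item Some pseudo-automorphism of $W$ induces a unipotent map, different from the identity, on an invariant subquotient of $N^1(W)$.
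\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Hodge index theorem, a nonzero nef class of square zero spans an extremal ray of the nef cone. The nef cone is dual to $\ceff^1(W)$.

(2) The cone $\ceff^1(W)$ contains no line, has nonempty interior, and is preserved by pseudo-automorphisms. If it had finitely many extremal rays, a power of the given map would preserve each of them. That power would be diagonalizable, which is impossible.
\end{proof}

Our pseudo-automorphisms come from anticanonical models.

\begin{lemma}\label{lemma:crepant}
Let $W$ be a projective threefold over $k$ with Gorenstein terminal singularities. Let $\pi:W\to\overline W$ be a birational morphism to a normal projective variety, with $K_{\overline W}$ Cartier and $K_W=\pi^*K_{\overline W}$. Then every automorphism of $\overline W$ induces a pseudo-automorphism $\sigma$ of $W$. It satisfies $\sigma^*K_W=K_W$, and $K_W^2\cdot\sigma^*D=K_W^2\cdot D$ for every divisor $D$.
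\end{lemma}
\begin{proof}
Since $W$ is terminal, its prime divisors are exactly the divisorial valuations of discrepancy zero with respect to $\overline W$. Automorphisms of $\overline W$ permute these valuations. The last assertion follows from $K_W^2\cdot D=K_{\overline W}^2\cdot\pi_*D$.
\end{proof}

\section{Log Fano blow-ups of $Q^n$}\label{sec:logfano}
Any $n+2$ general points of $Q$ can be taken as the coordinate points of $\P^{n+1}$. The equation of $Q$ then has the form
\begin{equation}\label{eqn:quadric}
\sum_{1\leq i<j\leq n+2}c_{ij}x_ix_j=0,
\end{equation}
where $(c_{ij})$ is a general symmetric matrix with zero diagonal. In particular, all its principal minors of size at least two are nonzero.

\begin{prop}\label{prop:logfano}
The blow-up of $Q^n$ at $r\leq n+2$ general points is log Fano.
\end{prop}
\begin{proof}
Suppose first that $r=n+2$. Let $D_i$ be the strict transform of $Q\cap\{x_i=0\}$. We claim that $\sum D_i+\sum E_i$ has simple normal crossings. Every coordinate subspace of positive dimension meets $Q$ transversally, by the condition on minors. This proves the claim away from the $E_j$. On the tangent space $T_{p_j}Q$, the $n+1$ linear forms $x_i$ with $i\neq j$ satisfy the single relation $\sum_i c_{ij}x_i=0$. All its coefficients are nonzero, so any $n$ of the forms are independent. Thus the $D_i$ with $i\neq j$ cut out $n+1$ hyperplanes in general position on $E_j\cong\P^{n-1}$, and the claim follows.

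We have $D_i\sim H-\sum_{j\neq i}E_j$, and therefore
\[
\Delta:=\frac{n}{n+2}\sum_i D_i+\frac{2}{n+2}\sum_i E_i\ \sim_\Q\ nH-(n-1)\sum_i E_i=-K.
\]
The coefficients of $\Delta$ are less than one, so the pair is klt. They are positive, and the components of $\Delta$ span the Picard group, so $-K$ is big. Now apply Lemma \ref{lemma:logfano}.

For $r<n+2$, push $\Delta$ forward to $X^n_r$. The result is again big and $\Q$-linearly equivalent to $-K$. The two pairs are crepant to each other, so the new pair is klt, and Lemma \ref{lemma:logfano} applies again.
\end{proof}

In dimension three one more point is allowed. This case belongs to the weak Fano classification of \cite{mr}, and we include a short proof.

\begin{prop}\label{prop:weakfano}
The blow-up of $Q^3$ at six general points is weak Fano.
\end{prop}
\begin{proof}
Let $D_{ab}$ be the strict transform of the hyperplane section through the four points other than $p_a$ and $p_b$. Then $-K\sim D_{12}+D_{34}+D_{56}$. The surface $D_{ab}$ is the blow-up of $\P^1\times\P^1$ at four general points. The restriction of $-K$ to it is the sum of the strict transforms of smooth curves of bidegrees $(1,2)$ and $(2,1)$ through the four points. These curves are irreducible of square zero, hence nef. So $-K$ is nef, and $(-K)^3=54-6\cdot 8>0$.
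\end{proof}

\section{Blow-ups of $Q^n$ at $n+3$ points}\label{sec:fibers}
Throughout this section $n\geq 4$, and $X=X^n_{n+3}$ is the blow-up at $p_0,\dots,p_{n+2}$. Projection from $p_0$ identifies the blow-up of $Q$ at $p_0$ with the blow-up of $\P^n$ along a smooth quadric $\Sigma$ in a hyperplane $\Pi$. Hence $X$ is the blow-up of $\P^n$ along $\Sigma$ and $n+2$ points, which we still call $p_1,\dots,p_{n+2}$.

We take $\P^n$ to be the space of non-constant tuples $(z_1,\dots,z_{n+2})\in\C^{n+2}$ modulo affine transformations of $\C$, and $p_i$ to be the class of the $i$th standard basis vector. Then
\[
\Pi=\Big\{\sum_i\ell_iz_i=0\Big\},\qquad\text{where}\quad\sum_i\ell_i=0.
\]
Every pair $(\Pi,\Sigma)$ with $\Sigma$ smooth and $p_i\notin\Pi$ for all $i$ arises from $n+3$ points of $Q$. A general (respectively very general) choice of the points gives a general (respectively very general) pair $(\Pi,\Sigma)$.

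The following maps are the forgetful maps of $M_{0,n+3}$ in Kapranov's model \cite{kapranov}. Fix $m$ with $4\leq m\leq n+1$, and let $U\subset\P^n$ be the open set on which $z_1,\dots,z_m$ are distinct. These $m$ coordinates define a morphism $U\to M_{0,m}$. To describe the fiber over $a=(a_1,\dots,a_m)$, let
\[
P=(\P^1)^{n+3-m}\quad\text{with coordinates }x,t_{m+1},\dots,t_{n+2},
\]
and put $t_i=a_i$ for $i\leq m$. Let $O\subset P$ be the open set on which $x\neq t_i$ for all $1\leq i\leq n+2$. Moving $x$ to infinity by a M\"obius transformation identifies $O$ with the fiber. For finite $x$, the identification is
\begin{equation}\label{eqn:coords}
z_i=\frac{1}{t_i-x}.
\end{equation}

\begin{definition}
Let $\xi$ be the closure of $O\cap\Sigma$ in $P$, and let $W$ be the blow-up of $P$ along $\xi$. When $a$ is the generic point of $M_{0,m}$, with residue field $k$, we write $P_k$, $O_k$, $\xi_k$ and $W_k$.
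\end{definition}

A constructible property of $W$ that holds for general $(a,\Pi,\Sigma)$ holds for the geometric generic fiber $W_{\bar k}$ when $(\Pi,\Sigma)$ is general. We may therefore verify such properties with the $a_i$ general complex numbers.

\begin{lemma}\label{lemma:model}
Suppose that $\xi_k$ is a local complete intersection of codimension two and that $W_k$ is normal. If $\ceff^1(X)$ is polyhedral, then so is $\ceff^1(W_k)$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma \ref{lemma:fiber}. The part of $W_k$ lying over $O_k$ is the generic fiber of an open subset of $X$, so its prime divisors are divisors on $X$. The exceptional divisor of $W_k$ is a $\P^1$-bundle over $\xi_k$, so each of its components meets this part. The remaining prime divisors are the strict transforms of the divisors $\{x=t_i\}$.

Choose two further indices $j$ and $l$. The functions
\[
\frac{z_l-z_j}{z_i-z_j}\qquad\text{and}\qquad\frac{z_h-z_j}{z_l-z_j}\quad(h\neq i,j,l)
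\]
are coordinates on a chart of the blow-up of $\P^n$ at $p_i$, and the first is an equation for $E_i$. By \eqref{eqn:coords} they are cross-ratios of the points $x,t_1,\dots,t_{n+2}$. The first vanishes to order one along $\{x=t_i\}$. The others restrict there to the cross-ratios of $t_h,t_j,t_l,t_i$, which are algebraically independent over $\C$. Hence $\{x=t_i\}$ and $E_i$ define the same valuation.
\end{proof}

Now take $m=n+1$, so that $P=\P^1\times\P^1$ with coordinates $x$ and $y=t_{n+2}$.

\begin{lemma}\label{lemma:points}
Let $m=n+1$. For general $a\in\C^{n+1}$ and general $(\Pi,\Sigma)$, the scheme $\xi$ consists of $2n-2$ reduced points. The resulting rational map $(a,\Pi,\Sigma)\mapsto\xi$ to the symmetric power $\operatorname{Sym}^{2n-2}(\P^1\times\P^1)$ is dominant.
\end{lemma}
\begin{proof}
Put $\lambda_i=-\ell_i/\ell_{n+2}$, so that $\lambda_1+\dots+\lambda_{n+1}=1$. On $O$, the equation of $\Pi$ is
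\begin{equation}\label{eqn:graph}
\frac{1}{x-y}=\sum_{i=1}^{n+1}\frac{\lambda_i}{x-a_i}.
\end{equation}
This defines the graph $y=R(x)$ of a rational function. Projection from $p_{n+2}$ identifies $\Pi$ with the $\P^{n-1}$ having coordinates $z_1,\dots,z_{n+1}$. By \eqref{eqn:coords}, it identifies $O\cap\Pi$ with the open subset $x\neq a_1,\dots,a_{n+1}$ of a rational normal curve of degree $n-1$. Quadrics cut out the complete linear series of degree $2n-2$ on this curve. So for fixed $a$ and $\Pi$ and general $\Sigma$, the scheme $\xi$ consists of $2n-2$ general points of the graph of $R$.

Conversely, let $R$ be a general rational function of degree $n$. It has $n+1$ simple fixed points $a_i\in\C$, and $R(\infty)\neq\infty$. The function $1/(x-R(x))$ has simple poles at the $a_i$ and no other poles, and it is asymptotic to $1/x$ at infinity. So it has the form \eqref{eqn:graph} with $\sum\lambda_i=1$. Finally, graphs of rational functions of degree $n$ pass through as many as $2n+1$ general points of $\P^1\times\P^1$. This proves dominance.
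\end{proof}

The next lemma produces conic bundles by repeated elementary transformations. The resulting symmetry of the classes with equal multiplicities was used by Dionne-Roth \cite{dr} to compute Seshadri constants.

Let $S$ be the blow-up of $\P^1\times\P^1$ at $2e$ distinct points. Let $F_0$ and $F_1$ be the pullbacks of the two rulings, and let $E$ be the sum of the exceptional curves, so that $-K_S=2F_0+2F_1-E$. Define classes $F_j$ for all $j\in\Z$ by
\begin{equation}\label{eqn:recursion}
F_{j+1}+F_{j-1}=(e-2)F_j-K_S.
\end{equation}
Each $F_j$ is an integral combination of $F_0$, $F_1$ and $E$.

\begin{lemma}\label{lemma:conics}
Let $e\geq 4$. The classes $F_j$ with $j\geq 0$ have square zero and are pairwise non-proportional. Each of them is base point free on a dense open set of configurations of $2e$ points.
\end{lemma}
\begin{proof}
Suppose that the points are general. They lie on a smooth curve of class $F_1+eF_0$. Its strict transform is a smooth rational curve of square zero and class $F_1+eF_0-E=F_{-1}$, so it moves in a base point free pencil. Since $F_{-1}\cdot F_0=1$, the pencils $|F_{-1}|$ and $|F_0|$ define a birational morphism $S\to\P^1\times\P^1$. It contracts the strict transforms of the $2e$ rulings of class $F_0$ through the points. These are disjoint $(-1)$-curves, and comparing Picard numbers shows that nothing else is contracted. Thus $S$ is also the blow-up of a second configuration of $2e$ distinct points, with rulings $F_0'=F_{-1}$ and $F_1'=F_0$. By \eqref{eqn:recursion}, we have $F'_{j+1}=F_j$ for all $j$.

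We now show by induction on $j\geq 0$ that $F_j^2=0$, that $K_S\cdot F_j=-2$, and that $|F_j|$ is a base point free pencil for a general configuration. Given the two numerical conditions, Riemann-Roch shows that such a pencil has no higher cohomology, so the last condition is open. The statement is clear for $j=0$. If it holds for $F_j$, then it holds for $F'_{j+1}$ on the second configuration above. By openness it holds for $F_{j+1}$ on a general configuration.

The numbers $d_j=F_j\cdot F_0$ satisfy $d_0=0$, $d_1=1$ and $d_{j+1}=(e-2)d_j-d_{j-1}+2$. Since $e\geq 4$, they are strictly increasing. As $K_S\cdot F_j=-2$ for all $j$, no two of the classes are proportional.
\end{proof}

\begin{thm}\label{thm:high}
Let $n\geq 5$. The pseudoeffective cone of the blow-up of $Q^n$ at $n+3$ very general points is not polyhedral.
\end{thm}
\begin{proof}
Take $m=n+1$ and $e=n-1\geq 4$. By Lemma \ref{lemma:points}, $W_k$ is a smooth surface, and $W_{\bar k}$ is the blow-up of $\P^1\times\P^1$ at $2e$ distinct points. The classes $F_0$, $F_1$ and $E$ are defined over $k$, so every $F_j$ belongs to $\pic W_k$. By Lemmas \ref{lemma:points} and \ref{lemma:conics}, for each $j\geq 0$ there is a dense open set of pairs $(\Pi,\Sigma)$ for which $F_j$ is base point free on $W_k$. For a very general pair, all these classes are therefore nef. By Lemma \ref{lemma:criteria}(1), the cone $\ceff^1(W_k)$ is not polyhedral, and Lemma \ref{lemma:model} completes the proof.
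\end{proof}

\section{The quadrics $Q^3$ and $Q^4$}\label{sec:low}
In both remaining cases we construct two involutions whose product satisfies Lemma \ref{lemma:criteria}(2). We begin with $X=X^3_7$. For a class $D=dH-\sum_{j=1}^7m_jE_j$, put
\[
u_i(D)=4d-\sum_{j\neq i}m_j.
\]
Fix two distinct indices $a$ and $b$. Let $I$ be the set of the other five indices, and put
\[
L=4H-3\sum_{i\in I}E_i-E_a-E_b.
\]

\begin{lemma}\label{lemma:bertini}
If the seven points are general, then $X$ has a pseudo-automorphism $\beta_{ab}$ with
\begin{equation}\label{eqn:bertini}
\beta_{ab}^*D=D+2u_a(D)(L-E_b)+2u_b(D)(L-E_a).
\end{equation}
\end{lemma}
\begin{proof}
Take the points $p_i$ with $i\in I$ as coordinate points. The standard Cremona transformation $y_i=1/x_i$ takes the quadric \eqref{eqn:quadric} to the cubic threefold
\[
V=\Big\{\sum_{i<j}c_{ij}\prod_{l\neq i,j}y_l=0\Big\}\subset\P^4.
\]
By Bertini's theorem, $V$ is smooth away from the coordinate lines. The equation shows that it is also smooth along these lines, except for ordinary nodes at the five coordinate points.

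The Cremona transformation lifts to the blow-up of $\P^4$ at the coordinate points, where it is an isomorphism outside the torus orbits of dimension at most two. The strict transforms of $Q$ and $V$ contain no two-dimensional orbit, so they are isomorphic in codimension one. The hyperplane class of $V$ corresponds to $4H-3\sum_{i\in I}E_i$. The exceptional divisors over the nodes correspond to
\[
D_i=H-\sum_{j\in I\setminus\{i\}}E_j,\qquad i\in I.
\]
Regard $p_a$ and $p_b$ as general points of $V$, and let $Y$ be the blow-up of $V$ at these two points. Then $X$ is isomorphic in codimension one to the blow-up of $Y$ at its five nodes.

On $Y$, the class $L$ is that of the net of hyperplane sections containing the line $\overline{p_ap_b}$. Its only base point is the third point $o$ in which this line meets $V$. Thus $L$ is nef, $L^3=1$ and $-K_Y=2L$. Two general members of the net meet in a smooth plane cubic, on which $L$ restricts to $\cO(o)$. By Kawamata-Viehweg vanishing and Serre duality, $H^1(Y,jL)=H^2(Y,jL)=0$ for all $j\in\Z$. Hence the section ring of $L$, modulo a regular sequence of two elements of degree one, is the section ring of $\cO(o)$. As usual for del Pezzo varieties of degree one (cf.\ \cite{fujita}), it follows that the anticanonical model of $Y$ is a hypersurface
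\[
\overline Y=\{w^2=v^3+f_4v+f_6\}\subset\P(1,1,1,2,3).
\]
Here $v$ and $w$ have weights $2$ and $3$, and $f_4$ and $f_6$ are forms in the three variables of weight one.

We claim that $Y\to\overline Y$ is small and is an isomorphism near the nodes. A curve of $L$-degree zero lies in a plane containing $\overline{p_ap_b}$ and avoids $o$. It is therefore a line through $p_a$ or $p_b$, or a conic through both whose residual line passes through $o$. Each of $p_a$, $p_b$ and $o$ is a general point of $V$. Only finitely many lines pass through such a point, since a general hyperplane section of $V$ contains only finitely many lines. None of these lines contains a node, since $V$ is not a cone. None of the conics contains a node, since a general plane through a node has irreducible intersection with $V$. This proves the claim.

By Lemma \ref{lemma:crepant}, the Bertini involution $w\mapsto -w$ induces a pseudo-automorphism $\beta$ of $Y$ preserving $L$. The singular points of $\overline Y$ lie on $w=0$. Hence $\beta$ is regular at the five nodes and fixes each of them. It lifts to a pseudo-automorphism $\beta_{ab}$ of $X$ preserving $L$ and each $D_i$.

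The divisor $E_a+\beta^*E_a$ on $Y$ is invariant, and $\overline Y/\beta=\P(1,1,1,2)$ has class group of rank one. Since $Y\to\overline Y$ is small, this divisor is $\Q$-linearly equivalent to a multiple of $L$. The multiple is $2$, because $L^2\cdot E_a=L^3=1$. Neither $E_a$ nor $\beta^*E_a$ passes through the five nodes. So $\beta_{ab}^*E_a=2L-E_a$ on $X$, and similarly for $E_b$.

The functionals $u_a$ and $u_b$ vanish on $L$ and on the $D_i$, and $u_i(E_j)=1-\delta_{ij}$. Thus \eqref{eqn:bertini} holds for the classes $L$, $E_a$, $E_b$ and $D_i$. These span $N^1(X)$.
\end{proof}

\begin{prop}\label{prop:q3}
The pseudoeffective cone of the blow-up of $Q^3$ at seven general points is not polyhedral.
\end{prop}
\begin{proof}
For $c\in I$ we have $u_c(L)=2$. By \eqref{eqn:bertini}, $\beta_{ab}^*$ acts on the coordinates $u_i$ by
\[
u_a\mapsto -u_a,\qquad u_b\mapsto -u_b,\qquad u_c\mapsto u_c+2u_a+2u_b\quad(c\neq a,b).
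\]
So $\beta_{12}^*$ and $\beta_{13}^*$ act on the three-dimensional quotient of $N^1(X)$ with coordinates $u_1,u_2,u_3$, and they preserve the plane $u_1=0$. On this plane they send $(u_2,u_3)$ to $(-u_2,2u_2+u_3)$ and $(u_2+2u_3,-u_3)$, respectively. Their composition is
\[
(u_2,u_3)\mapsto(3u_2+2u_3,\,-2u_2-u_3).
\]
This is unipotent and not the identity, so Lemma \ref{lemma:criteria}(2) applies.
\end{proof}

We turn to $X^4_7$. The surfaces of Lemma \ref{lemma:points} are now del Pezzo surfaces of degree two, so we use a larger fiber, which is fibered by them in two ways. In the notation of Section \ref{sec:fibers}, take $n=m=4$. Then $P=(\P^1)^3$, with coordinates $x$, $y=t_5$ and $w=t_6$, and $\xi$ is a curve. Put $\nu_i=(a_i,a_i,a_i)\in P$ for $1\leq i\leq 4$.

\begin{lemma}\label{lemma:curve}
For general $(a,\Pi,\Sigma)$ the following hold.
\begin{enumerate}
\item The curve $\xi$ is irreducible of arithmetic genus five. It is smooth on $O$, and $\xi\setminus O$ consists of ordinary nodes at $\nu_1,\dots,\nu_4$. Each branch at a node is transverse to the fibers of $x$, $y$ and $w$.
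\item The functions $x$, $y$ and $w$ have degrees $2$, $6$ and $6$ on $\xi$.
\item Let $F\cong\P^1\times\P^1$ be any fiber of $y$ or of $w$. Then $\xi$ meets each line of either ruling of $F$ in length at most two, and each smooth curve of bidegree $(1,1)$ on $F$ in length at most four.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closure $\Theta$ of $O$ in $\P^4$ is the cone with vertex $\overline{p_5p_6}$ over a smooth conic parameterized by $x$. The complement $\Theta\setminus O$ is the union of the four planes $\langle p_i,p_5,p_6\rangle$, which lie over the points $x=a_i$. The intersection $C=\Theta\cap\Sigma$ is a general quadric section of the quadric cone $\Theta\cap\Pi$. It is a smooth elliptic quartic, on which $x$ has degree two. Over $a_i$ it has two distinct points of the form
\[
p_i+\alpha p_5+\beta p_6,\qquad\alpha,\beta\in\C\setminus\{0,1\}.
\]
At each of them, $s=a_i-x$ is a local parameter on $C$. By \eqref{eqn:coords}, we have $s/(y-x)\to\alpha$ and $s/(w-x)\to\beta$ as $s\to 0$. The corresponding branch of $\xi$ is therefore
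\[
(x,y,w)=\nu_i+s\,(-1,\ \alpha^{-1}-1,\ \beta^{-1}-1)+\text{higher order terms}.
\]
The two branches through $\nu_i$ have distinct tangent lines, and all entries of their tangent vectors are nonzero. Thus $\xi$ is obtained from $C$ by creating four nodes, as claimed.

(2) The hyperplane $z_5=z_1$ contains none of the eight points above, so it meets $C\cap O$ in a divisor of degree four. On $O$ this hyperplane is the divisor $y=a_1$. The node $\nu_1$ adds two to the degree of $y$ over $a_1$, for a total of six. The same argument applies to $w$.

(3) By symmetry we may assume $F=\{w=t\}$ for some $t\in\P^1$. Let $\Lambda\subset F$ be one of the curves in question. Put $\delta=1$ if $\Lambda$ is a line of a ruling, and $\delta=2$ otherwise. We must rule out $\length(\Lambda\cap\xi)\geq 2\delta+1$.

First, $\Lambda\cap O\cap\Pi$ is finite. Indeed, as in \eqref{eqn:graph}, the locus $F\cap O\cap\Pi$ lies on the graph $y=R(x)$ of a rational function different from the identity. This function fixes each $a_i\neq t$. It has at least three fixed points, hence degree at least two, and its graph is not $\Lambda$. Since $\Lambda$ is smooth, the scheme $\Lambda\cap O\cap\Pi$ has only finitely many subschemes.

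Next, every subscheme of length at most five of a smooth elliptic quartic imposes independent conditions on quadrics. Fix $a$ and $\Pi$, and consider a family of curves $\Lambda$ of dimension less than $l$, where $l\leq 5$. The subschemes of length $l$ of the schemes $\Lambda\cap O\cap\Pi$ form a family of dimension less than $l$. Each one that can lie on a smooth $C$ imposes $l$ conditions on $\Sigma$. Hence, for general $\Sigma$, no curve of the family meets $\xi\cap O$ in length $l$ or more.

As $t$ varies, the curves $\Lambda$ form families of dimension $2\delta$. Taking $l=2\delta+1$ settles the case where $\Lambda$ contains no $\nu_i$. The curves through some $\nu_i$ form families of dimension $2\delta-2$. Such a curve contains only one of the nodes, and meets $\xi$ there in length at most two by (1). Taking $l=2\delta-1$ settles this case.
\end{proof}

\begin{prop}\label{prop:q4}
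The pseudoeffective cone of the blow-up of $Q^4$ at seven general points is not polyhedral.
\end{prop}
\begin{proof}
Let $Z=W_k$, and write $K=K_Z$. This threefold is the blow-up of $P_k$ along a nodal curve, so its only singularities are four ordinary nodes. In particular it is normal, Gorenstein and terminal. Its class group is freely generated by the exceptional divisor and the fiber classes $h_x$, $h_y$ and $h_w$, all of which are Cartier. By Lemma \ref{lemma:model}, it suffices to show that $\ceff^1(Z)$ is not polyhedral. Lemma \ref{lemma:curve} gives
\begin{equation}\label{eqn:numbers}
\begin{gathered}
(-K)^3=(-K_P)^3+2K_P\cdot\xi+2p_a(\xi)-2=48-56+8=0,\\
K^2\cdot h_y=K^2\cdot h_w=8-6=2.
\end{gathered}
\end{equation}

Consider the morphism $w:Z\to\P^1$. A geometric fiber $\widetilde F$ is the blow-up of $F=\P^1\times\P^1$ along $\xi\cap F$, which is a curvilinear scheme of length six. So $\widetilde F$ is an integral surface with at worst $A_j$ singularities.

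We claim that $-K_{\widetilde F}$ is nef. It is positive on the exceptional curves. The forms of bidegree $(2,2)$ vanishing on $\xi\cap F$ give at least three independent sections. A curve of negative anticanonical degree is a fixed component of these sections. It is therefore the strict transform of a smooth curve $\Lambda$ of bidegree $(1,0)$, $(1,1)$ or $(1,2)$, up to order. Its anticanonical degree is $2$, $4$ or $6$, respectively, minus $\length(\Lambda\cap\xi)$. This is nonnegative by Lemma \ref{lemma:curve}, which proves the claim.

The minimal resolution of $\widetilde F$ is thus a weak del Pezzo surface of degree two. Hence $-K_{\widetilde F}$ has no higher cohomology and defines a morphism of degree two onto $\P^2$ \cite[Chapter 8]{dolgachev}. By cohomology and base change, $-K$ defines a generically two-to-one morphism from $Z$ to a $\P^2$-bundle over $\P^1$, and $-K$ is the pullback of $\cO(1)$. Apply Lemma \ref{lemma:crepant} to the covering involution of the Stein factorization. We obtain a pseudo-automorphism $\iota_w$ of $Z$, defined over $k$, which preserves $K$ and $h_w$.

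By Lemma \ref{lemma:points} with $n=4$, the geometric generic fiber of $w$ is the blow-up of $\P^1\times\P^1$ at six points in general position. It is a del Pezzo surface of degree two, on which $\iota_w$ is the Geiser involution. This involution sends a conic class $c$ to $-2K-c$. So $\iota_w^*h_y+h_y+2K$ is trivial on the generic fiber. Since all fibers are integral, this class equals $\mu h_w$ for some $\mu$. Intersecting with $K^2$ and using Lemma \ref{lemma:crepant} and \eqref{eqn:numbers}, we find $2+2+0=2\mu$. The same argument applies to the fibration $y$, so
\[
\iota_w^*h_y=-2K-h_y+2h_w,\qquad\iota_y^*h_w=-2K-h_w+2h_y.
\]
Both involutions act on the plane $\langle K,h_y,h_w\rangle/\langle K\rangle$. There the composition $\iota_y^*\iota_w^*$ is given by
\[
h_y\mapsto 3h_y-2h_w,\qquad h_w\mapsto 2h_y-h_w.
\]
This is unipotent and not the identity, so Lemma \ref{lemma:criteria}(2) applies.
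\end{proof}

We can now assemble the classification.

\begin{thm}\label{thm:main}
Let $X^n_r$ be the blow-up of $Q^n$ at $r$ very general points. The following are equivalent:
\begin{enumerate}
\item $X^n_r$ is log Fano;
\item $X^n_r$ is a Mori dream space;
\item $\ceff^1(X^n_r)$ is polyhedral;
\item $n=2$ and $r\leq 7$, or $n=3$ and $r\leq 6$, or $n\geq 4$ and $r\leq n+2$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) were recalled in Section \ref{sec:prelim}. Suppose that (4) holds. If $n=2$, then $X^2_r$ is a del Pezzo surface. If $n\geq 3$, then (1) follows from Propositions \ref{prop:logfano} and \ref{prop:weakfano} and Lemma \ref{lemma:logfano}.

To prove (3)$\Rightarrow$(4), Lemma \ref{lemma:fiber} reduces us to showing that the cone is not polyhedral for the smallest excluded value of $r$. For $X^2_8$ this follows from Lemma \ref{lemma:conics} with $e=4$ and Lemma \ref{lemma:criteria}(1). For $X^3_7$ and $X^4_7$ it is proved in Propositions \ref{prop:q3} and \ref{prop:q4}. For $X^n_{n+3}$ with $n\geq 5$ it is Theorem \ref{thm:high}.
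\end{proof}

\end{document}
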